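\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ad}{ad}

\title{Geodesic curves on Shimura varieties}
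\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

By a Shimura variety we mean a quotient $S=\Gamma\backslash X$, where $X$ is a Hermitian symmetric space of noncompact type and $\Gamma$ is an irreducible arithmetic lattice of holomorphic automorphisms. Hilbert and Siegel modular varieties and arithmetic ball quotients are the most familiar cases. A \emph{geodesic curve} on $S$ is an immersed totally geodesic complex curve of finite area, and two such curves are \emph{commensurable} if they have a common finite orbifold cover. Chinburg and Stover \cite{CS} proved that a Shimura surface with one geodesic curve has infinitely many commensurability classes of them. This paper treats the problem in every dimension and for every Cartan--Killing type.

Lattices of type $\mathrm A_{n-1}$ come from hermitian forms in $r$ variables over a division algebra of degree $d$, where $n=rd$. We say that such a lattice is of \emph{minimal type} if $r=1$, or if $r=2$ and $d$ is odd. This includes all lattices of type $\mathrm A_1$.

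\begin{thm}\label{thm:main}
Let $S=\Gamma\backslash X$ be a Shimura variety of dimension at least two.
\begin{enumerate}
\item If $\Gamma$ is not of minimal type, then $S$ contains infinitely many pairwise incommensurable geodesic curves. In particular, this holds for every Shimura variety of type $\mathrm B_n$ or $\mathrm C_n$ $(n\ge2)$, $\mathrm D_n$ $(n\ge4)$, $\mathrm E_6$ or $\mathrm E_7$.
\item If $S$ contains a geodesic curve, then it contains infinitely many commensurability classes of them, except possibly when $\Gamma$ is of minimal type $\mathrm A_{n-1}$ with $n\equiv2\pmod4$ and $X$ has at least three irreducible factors.
\item If the number of classes is finite and nonzero, then it is a power of two and all geodesic curves on $S$ have the same invariant trace field.
\end{enumerate}
For each $n\equiv 2\pmod 4$ there is a Shimura variety of type $\mathrm A_{n-1}$ and dimension at least three with exactly one commensurability class of geodesic curves.
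\end{thm}

Thus the list of exceptional types in part 2 cannot be shortened. The examples with $n=2$ and $n=6$ have three factors, so that bound is also sharp. Part 1 does not assume that a curve exists, and for irreducible $X$ we settle the existence question entirely.

\begin{cor}\label{cor:irreducible}
Suppose that $X$ is irreducible of dimension at least two. If $\Gamma$ is a lattice of minimal type in $\SU(p,q)$ with $pq$ even, then $S$ has no geodesic curves. In every other case it has infinitely many commensurability classes of them.
\end{cor}

For example, every arithmetic quotient of a ball of odd dimension at least three has infinitely many classes, even when it is defined by a division algebra. Behind these statements is an explicit parametrization of all commensurability classes of geodesic curves when $\Gamma$ is of minimal type or $X$ is a product of balls; see Theorem \ref{thm:typeA}. For the remaining lattices, Theorems \ref{thm:notA} and \ref{thm:typeA} give infinite families of classes, but we do not claim that these are all of them.

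We now describe earlier work. The subject begins with the classification of Fuchsian subgroups of arithmetic Kleinian groups by Maclachlan and Reid \cite{MR87}. Shimura surfaces are handled in \cite{CS}, and Picard modular surfaces also by Parkkonen and Paulin \cite{PP}. The closest work in higher dimensions is that of Linowitz and Stover \cite{LS}. They parametrized the geodesic subvarieties of Shimura varieties of type $\mathrm A_1$, found that there can be finitely many classes, and gave a sufficient condition for there to be infinitely many. In particular, the last assertion of Theorem \ref{thm:main} for $n=2$ is theirs. Fiori \cite{Fiori} described the Shimura subvarieties of varieties of type $\mathrm O(2,n)$, and Moonen \cite{Moonen} classified the Shimura curves in Siegel modular varieties. For those varieties, and for unitary groups of hermitian forms over fields, part 1 of Theorem \ref{thm:main} follows from familiar constructions. What is new in part 1 is that it covers all rational forms, including the trialitarian and exceptional ones.

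Several ideas in the proofs come from elsewhere. A geodesic subspace can have a larger trace field than the ambient space. This goes back to Mumford's curves \cite{Mumford}, and was studied for real hyperbolic orbifolds by Belolipetsky, Bogachev, Kolpakov and Slavich \cite{BBKS}. The decomposition of representations in \S\ref{sec:typeA} follows Satake \cite{Satake} and Addington \cite{Addington}. Our use of the subalgebra spanned by a subgroup extends an argument for $\SU(2,1)$ that M\"oller and Toledo \cite{MT} attribute to Stover; see also Garibaldi and Gille \cite{GG}. Twisting a subgroup $\SL_2$ by Galois cocycles is a standard device, used for instance by Audibert \cite{Audibert} for the principal $\SL_2$.

In \S\ref{sec:generalities} we translate the problem into one about homomorphisms of algebraic groups. Lattices not of type A are treated in \S\ref{sec:notA}, and lattices of type A in \S\ref{sec:typeA}. In \S\ref{sec:minimal} we count the classes for lattices of minimal type and finish the proofs of the results above.

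\section{Generalities on lattices}\label{sec:generalities}

The set of commensurability classes of geodesic curves on $S$ depends only on the commensurability class of $\Gamma$. We may therefore assume that $\Gamma$ is an arithmetic subgroup of $G(K)$, where $K$ is a totally real field and $G$ is a simply connected, absolutely almost simple $K$-group. The type of $\Gamma$, or of $S$, is the absolute type of $G$. We identify real places $v$ of $K$ with embeddings $K\to\R$. Let $X_v$ be the symmetric space of $G(K_v)$, and let $\Sigma$ be the set of real places where $G(K_v)$ is noncompact. Then $X=\prod_{v\in\Sigma}X_v$, and each of these factors is irreducible and Hermitian. See \cite{PR} and \cite{Helgason} for background.

A \emph{geodesic disc} $Y\subseteq X$ is a complete, connected, totally geodesic complex submanifold of dimension one. Geodesic curves are the quotients of those discs on which the stabilizer in $\Gamma$ acts with finite covolume. Let $\mathfrak k\oplus\fp$ be the Cartan decomposition of the Lie algebra of $\prod_{v\mid\infty} G(K_v)$ at a point of $Y$. The tangent space of $Y$ is a complex line $\fp_Y\subseteq\fp$, and
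\[
\fs(Y)=\fp_Y\oplus[\fp_Y,\fp_Y]\cong\mathfrak{sl}_2(\R)
\]
does not depend on the point. The connected group with Lie algebra $\fs(Y)$ induces every holomorphic automorphism of $Y$, and it commutes with the compact group fixing $Y$ pointwise. The stabilizer of $Y$ is the product of these two groups.

A \emph{Fuchsian pair} $(F,B)$ consists of a totally real number field $F\subset\R$ and a quaternion algebra $B$ over $F$, taken up to $F$-isomorphism, that is split at the identity embedding and ramified at the other real places. The norm one group of an order in $B$ is an arithmetic Fuchsian group with invariant trace field $F$. This gives a bijection between Fuchsian pairs and commensurability classes of arithmetic Fuchsian groups up to conjugacy \cite[Ch.\ 8]{MRbook}. We say that $(F,B)$ \emph{occurs} on $S$ if some geodesic curve on $S$ lies in the corresponding class.

A \emph{compositum} of $F$ and $K$ is a field factor $L$ of $F\otimes_\Q K$. It is totally real. Let $T(L)$ be the set of real places $v$ of $K$ for which $\mathrm{id}\otimes v:F\otimes_\Q K\to\R$ factors through $L$. The sets $T(L)$ are the orbits of $\Aut(\C/F)$ on the real places of $K$, and $|T(L)|=[L:F]$. A subscript denotes extension of scalars, and we put
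\[
H_L=\Res_{L/K}\SL_1(B_L).
\]
If $v\in T(L)$, then $H_L(K_v)=\SL_2(\R)\times U_v$, where $U_v$ is a product of copies of $\SU(2)$. At the other real places $H_L(K_v)$ is compact. Call a $K$-homomorphism $\psi:H_L\to G$ \emph{admissible} if, for every $v\in T(L)$, it maps $\mathfrak{sl}_2(\R)$ onto $\fs(Y_v)$ for some geodesic disc $Y_v\subseteq X_v$. The following dictionary is of a standard kind, but we prove it in the form that we need.

\begin{prop}\label{prop:dictionary}
Every geodesic curve on $S$ is arithmetic. A Fuchsian pair $(F,B)$ occurs on $S$ if and only if there is an admissible homomorphism $H_L\to G$ for some compositum $L$ of $F$ and $K$.
\end{prop}

\begin{proof}
Let $Y$ be a geodesic disc whose stabilizer $\Lambda\subseteq\Gamma$ acts on it with finite covolume. The Zariski closure of $\Lambda$ in $\Res_{K/\Q}G$ is defined over $\Q$. Its real Lie algebra $\mathfrak m$ lies in $\fs(Y)\oplus\mathfrak c$, where $\mathfrak c$ is the Lie algebra of the pointwise stabilizer of $Y$, because $\fs(Y)$ and $\mathfrak c$ are commuting algebraic subalgebras. By the Borel density theorem, $\mathfrak m$ projects onto $\fs(Y)$. This projection splits by Levi's theorem, and every homomorphism $\mathfrak{sl}_2(\R)\to\mathfrak c$ is zero. Hence $\mathfrak m=\fs(Y)\oplus(\mathfrak m\cap\mathfrak c)$.

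It follows that $[\mathfrak m,\mathfrak m]$ is semisimple and defined over $\Q$, with $\fs(Y)$ as its only noncompact simple ideal. The $\Q$-simple ideal containing $\fs(Y)$ is therefore the Lie algebra of the image of a $\Q$-homomorphism
\[
H=\Res_{F/\Q}\SL_1(B)\longrightarrow\Res_{K/\Q}G
\]
for some Fuchsian pair $(F,B)$. The group $H(\R)$ preserves $Y$ and acts on it through its factor $\SL_2(\R)$, and an arithmetic subgroup of $H(\Q)$ maps into $\Lambda$. Thus the curve is arithmetic of class $(F,B)$.

The displayed map corresponds to a $K$-homomorphism $H_K=\prod_LH_L\to G$. Choose $L$ so that its restriction $\psi$ to $H_L$ is nontrivial. Since $H_L$ is almost $K$-simple, $\psi$ has finite kernel. For $v\in T(L)$, the image of $\mathfrak{sl}_2(\R)$ at $v$ is therefore nonzero, and it is the projection of $\fs(Y)$ to the factor at $v$. That projection respects Cartan decompositions and complex structures, so the image is $\fs(Y_v)$ for a geodesic disc $Y_v\subseteq X_v$. Hence $\psi$ is admissible.

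Conversely, let $\psi$ be admissible and $v\in T(L)$. We first arrange that $\psi(U_v)$ fixes $Y_v$ pointwise. Let $\theta$ be the Cartan involution at a point $y\in Y_v$, put $\fs=\fs(Y_v)$, and let $\mathfrak u$ be the Lie algebra of $\psi(U_v)$. A Cartan involution of a semisimple subalgebra extends to one of the ambient semisimple algebra \cite{Mostow}. So $\theta|_\fs\oplus\mathrm{id}_{\mathfrak u}$ extends to the Cartan involution $\theta'$ at some point $e^Zy$, where $\theta Z=-Z$. Now $\theta'\theta=e^{2\ad Z}$ is trivial on $\fs$ and $\ad Z$ is diagonalizable over $\R$, so $Z$ centralizes $\fs$. Thus $\fs(e^ZY_v)=\fs$. The group $\psi(U_v)$ fixes $e^Zy$ and centralizes $\fs$, so it fixes $e^ZY_v$ pointwise. We replace $Y_v$ by this disc.

Fix an isomorphism $B\otimes_F\R\cong\mathrm M_2(\R)$. For each $v\in T(L)$ we now have an $H_L(K_v)$-equivariant homothety $f_v:\HH^2\to Y_v$, which is holomorphic or antiholomorphic. By weak approximation there is $b\in B_L^\times$ whose reduced norm at $\mathrm{id}\otimes v$ is negative exactly when $f_v$ is antiholomorphic. Precomposing $\psi$ with conjugation by $b$ makes every $f_v$ holomorphic. For $v\in\Sigma\smallsetminus T(L)$, let $f_v$ be the constant map to a point fixed by the compact group $\psi(H_L(K_v))$. Then $(f_v):\HH^2\to X$ is an $\SL_1(B)$-equivariant biholomorphism onto a geodesic disc. An arithmetic subgroup of $\SL_1(B)$ maps into $\Gamma$, so this disc covers a geodesic curve of class $(F,B)$.
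\end{proof}

We use the description of the Brauer group of a number field by local invariants without further comment. In particular, index equals exponent, restriction multiplies an invariant by the local degree, and corestriction adds the invariants above a place.

\section{Lattices not of type A}\label{sec:notA}

In this section $G$ has type $\mathrm B_n$ $(n\ge3)$, $\mathrm C_n$ $(n\ge2)$, $\mathrm D_n$ $(n\ge4)$, $\mathrm E_6$ or $\mathrm E_7$. Apart from type A, these are all the types with a Hermitian real form.

We need the following form of the Hasse principle of Kneser, Harder and Chernousov \cite[Thm.\ 5.11]{Borovoi}. Let $M$ be a connected semisimple $K$-group, let $\mu_M$ be the kernel of its simply connected cover, and let $\delta$ be the connecting map to $H^2(\,\cdot\,,\mu_M)$. Then
\begin{equation}\label{eq:hasse}
H^1(K,M)\longrightarrow H^2(K,\mu_M)\times\prod_{v\mid\infty}H^1(K_v,M)
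\end{equation}
is injective, and its image consists of the $(c,(\xi_v))$ with $\delta\xi_v=c_v$ for all $v\mid\infty$.

\begin{thm}\label{thm:notA}
Suppose that $\Gamma$ is not of type $\mathrm A$, and let $(F,B)$ be a Fuchsian pair. Assume that there is an embedding $\iota:F\to K$ such that every real place $v$ with $v\circ\iota=\mathrm{id}$ lies in $\Sigma$. Then $(F,B)$ occurs on $S$.

In particular, for each $v\in\Sigma$, all of the infinitely many Fuchsian pairs with $F=v(K)$ occur on $S$.
\end{thm}

\begin{proof}
The embedding $\iota$ makes $K$ a compositum of $F$ and $K$, and $B_K$ is split exactly at the real places in $T=T(K)\subseteq\Sigma$. We must find an admissible homomorphism $\SL_1(B_K)\to G$.

\medskip\noindent\emph{Type $\mathrm C_n$.}
Here $G=\SU(h)$ for a hermitian form $h$ of rank $n$ over a possibly split quaternion $K$-algebra $D$ with its canonical involution. The algebra $D$ is split at the places in $\Sigma$. At the other real places $D$ is ramified and $h$ is definite. Hermitian forms over $D$ are classified by their rank and their signatures at the ramified real places \cite[Ch.\ 10, \S1]{Scharlau}.

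Let $C$ be the quaternion algebra with $[C]=[D]+[B_K]$. Choose a pure quaternion $u\in C$ with totally positive reduced norm. The involution $x\mapsto u\overline xu^{-1}$ of $C$ is orthogonal, and it is isomorphic to the transpose at each real place where $C$ splits. Its tensor product with the canonical involution of $B_K$ is a symplectic involution of $B_K\otimes C\cong\mathrm M_2(D)$. It is thus adjoint to a hermitian form $h'$ of rank two over $D$, and $\SL_1(B_K)\subset\SU(h')$.

At a real place outside $\Sigma$, the algebra $B_K$ is ramified and $C$ is split, so $h'$ is definite. After scaling $h$ and $h'$ by elements of $K^\times$, both are positive definite at all these places. Then $h\cong h'\perp\langle1,\dots,1\rangle$, which embeds $\SL_1(B_K)$ in $G$. At $v\in T$ all three algebras split, and $h'$ corresponds to the tensor product of a symplectic plane and a definite quadratic plane. So $\SL_2(\R)$ acts diagonally on two orthogonal symplectic planes and trivially on their complement. Its Lie algebra is $\fs(Y_v)$ for the disc $\{\mathrm{diag}(z,z,i,\dots,i)\}$ in the Siegel upper half space, and the embedding is admissible.

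\medskip\noindent\emph{The other types.}
Let $G^*$ be the quasi-split inner form of $G$, let $\overline G$ be its adjoint group, and let $g\in H^1(K,\overline G)$ be a class that twists $G^*$ into $G$. Fix a maximal torus in a Borel subgroup of $G^*$, both defined over $K$, and let $\alpha_0$ be the highest root. It is Galois invariant, so the root groups of $\pm\alpha_0$ generate a $K$-subgroup $H^*\cong\SL_2$ of $G^*$. Let $N\subset\overline G$ be the normalizer of $H^*$. The inclusion of $N$ and its action on $H^*$ give a $K$-homomorphism
\[
\pi:N\longrightarrow\overline G\times\PGL_2.
\]

We claim that $N$ is connected and semisimple, and that $\pi$ induces an isomorphism $\mu_N\to\mu_{\overline G}\times\mu_2$. The centralizer $Z$ of the cocharacter $\alpha_0^\vee$ in $\overline G$ is connected, and is generated by the maximal torus and the root groups of the roots orthogonal to $\alpha_0$. These root groups commute with $H^*$ because $\alpha_0$ is long, so $Z\subseteq N$. Also $Z$ contains the centralizer of $H^*$, and all automorphisms of $\SL_2$ are inner. So $N$ is generated by $Z$ and the image of $H^*$. It is therefore connected and reductive, and its roots are $\pm\alpha_0$ and the roots orthogonal to $\alpha_0$.

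In the types at hand $\alpha_0$ is a fundamental weight: in Bourbaki's numbering it is $\varpi_1$ for $\mathrm E_7$ and $\varpi_2$ otherwise. So it pairs to $1$ with one simple coroot and to $0$ with the rest. Write $P^\vee$ and $Q^\vee$ for the coweight and coroot lattices of $G^*$. The coroot lattice of $N$ is spanned by $\alpha_0^\vee$ and the simple coroots orthogonal to $\alpha_0$, so it equals
\[
Q_N^\vee=\{\lambda\in Q^\vee:\langle\alpha_0,\lambda\rangle\text{ is even}\}.
\]
Thus $N$ is semisimple. On fundamental groups, $\pi$ induces
\[
P^\vee/Q_N^\vee\longrightarrow P^\vee/Q^\vee\times\Z/2,\qquad\lambda\longmapsto(\lambda,\langle\alpha_0,\lambda\rangle).
\]
This is an injective map between groups of the same order, which proves the claim.

Next we lift $(g,[B_K])$ to $N$ at each real place $v$. The group $G(K_v)$ has a compact maximal torus. Each root of this torus defines a real subgroup, which is $\SU(2)$ for a compact root and $\SL_2(\R)$ for a noncompact one. In the second case the Lie algebra is $\fs(Y_v)$ for a geodesic disc $Y_v$, since the holomorphic tangent space $\fp^+$ is a sum of root spaces. There is always a compact long root, and there is a noncompact long root if $v\in\Sigma$. This is clear when $G(K_v)$ is compact. In the simply laced cases it holds because the maximal compact subgroup is nonabelian. For $\mathfrak{so}(2,2n-1)$ with $n\ge3$, the root $e_1+e_2$ is noncompact and $e_2+e_3$ is compact.

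We can therefore choose a long root subgroup $H_v\subset G_{K_v}$ of this kind that is isomorphic to $\SL_1(B_K)$ over $K_v$. Identify $G$ with $G^*$ over $\C$, and let $z$ be the corresponding cocycle representing $g_v$. All long roots are conjugate, so $H_v=xH^*x^{-1}$ for some $x\in\overline G(\C)$. Since $H_v$ is defined over $K_v$, the cocycle $\sigma\mapsto x^{-1}z_\sigma\,\sigma(x)$ takes values in $N$. Its class $\xi_v\in H^1(K_v,N)$ twists the pair $(G^*,H^*)$ into $(G_{K_v},H_v)$, and $\pi(\xi_v)=(g_v,[B_K]_v)$.

By the claim, $\delta(g,[B_K])$ comes from a class $c\in H^2(K,\mu_N)$, and $c_v=\delta\xi_v$ for each real $v$. By \eqref{eq:hasse} for $N$, some $\xi\in H^1(K,N)$ maps to $(c,(\xi_v))$. By the injectivity of \eqref{eq:hasse} for $\overline G\times\PGL_2$, we have $\pi(\xi)=(g,[B_K])$. Twisting $H^*\subset G^*$ by $\xi$ therefore gives a $K$-subgroup $\SL_1(B_K)\subset G$.

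For $v\in T$, some automorphism of $G_{K_v}$ carries $H_v$ to this subgroup. As $X_v$ is irreducible, the induced isometry of $X_v$ is holomorphic or antiholomorphic, so it takes geodesic discs to geodesic discs. The inclusion is therefore admissible.
\end{proof}

\begin{rem}
The theorem imposes no condition at the finite places. For instance, if $\Sigma$ contains every real place of $K$, then the modular curve and every Shimura curve attached to a rational quaternion algebra appear on $S$ up to commensurability.
\end{rem}

\section{Lattices of type A}\label{sec:typeA}

Now let $G$ have type $\mathrm A_{n-1}$. Then $G=\SU(h)$, where $E/K$ is a totally imaginary quadratic extension, $D$ is a central division algebra of degree $d$ over $E$ with an involution of the second kind over $K$, and $h$ is a nondegenerate hermitian form on $D^r$ with $n=rd$. When $n=2$ any such $E$ can be used, and we fix one. The existence of the involution is equivalent to $\Cor_{E/K}[D]=0$ \cite[Thm.\ 3.1]{KMRT}. So $D$ ramifies only above places of $K$ that split in $E$, and it has opposite invariants at conjugate places. We take the involution to be positive. Then $h$ has a signature $(p_v,q_v)$ at each real place, with $p_v+q_v=n$ and $G(K_v)\cong\SU(p_v,q_v)$. Note that $\Gamma$ is of minimal type exactly when there is no even multiple of $d$ strictly between $0$ and $n$.

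The determinant of a hermitian form is the class in $K^\times/\mathrm N(E^\times)$ of the reduced norm of a Gram matrix. We use two known results.

\begin{itemize}
\item[(H1)] (Landherr; see \cite[Ch.\ 10, \S6]{Scharlau}.) Nondegenerate hermitian forms over $D$ are classified by rank, determinant and signatures. In each positive rank, the only constraint on the determinant and signatures is that the determinant has sign $(-1)^{q_v}$ at each real place $v$.
\item[(H2)] (See \cite[\S10.E, \S27.B]{KMRT}.) Suppose $n=2m$, and let $V$ be the standard representation of $G$ over $\overline K$. The discriminant algebra of $h$ is a central simple $K$-algebra $R$ with a $K$-homomorphism $G\to\GL_1(R)$ that becomes $\bigwedge^mV$ over $\overline K$. Its class $\Delta(h)\in\Br(K)$ satisfies $2\Delta(h)=0$ and $\Delta(h)_E=m[D]$, and it ramifies at a real place $v$ if and only if $m+q_v$ is odd. If $h'$ has the same rank as $h$, then $\Delta(h)-\Delta(h')$ is the class of the cyclic algebra $(E/K,\det h/\det h')$.
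\end{itemize}
Consequently, when $n$ is even, a form of rank $r$ is determined by its signatures and $\Delta$.

Given a Fuchsian pair $(F,B)$ and a compositum $L$ of $F$ and $K$, write $LE$ for the field $L\otimes_KE$ and put
\[
\ell=[L:K],\qquad j=\text{the index of }D_{LE}\otimes_{LE}B_{LE}.
\]
Consider the following conditions.
\begin{itemize}
\item[(a)] $j\le\min(p_v,q_v)$ for every $v\in T(L)$.
\item[(b)] Either $2j\ell<n$, or $2j\ell=n$ and $\Delta(h)=j\Cor_{L/K}[B_L]$.
\end{itemize}

\begin{thm}\label{thm:typeA}
Let $\Gamma$ be of type $\mathrm A_{n-1}$. Every Fuchsian pair that satisfies \emph{(a)} and \emph{(b)} for some compositum occurs on $S$. If $\Gamma$ is not of minimal type, there are infinitely many such pairs.

If $\Gamma$ is of minimal type or $X$ is a product of complex balls, this gives a bijection between
\begin{enumerate}
\item commensurability classes of geodesic curves on $S$, and
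\item Fuchsian pairs $(F,B)$ that satisfy \emph{(a)} and \emph{(b)} for some compositum $L$.
\end{enumerate}
\end{thm}

The proof uses two lemmas. Fix an embedding $E\subset\overline K$. Over $\overline K$, the group $H_L$ is a product of copies of $\SL_2$ indexed by the $K$-embeddings $i:L\to\overline K$. Let $V_i$ be the standard representation of the $i$th copy. Set $t_v=1$ for $v\in T(L)$, and $t_v=0$ for the other real places.

\begin{lem}\label{lem:disc}
Suppose that $n=2k\ell$ and that $V$ pulls back to $\bigoplus_iV_i^{\oplus k}$ under a $K$-homomorphism $H_L\to\SU(h)$. Then $\Delta(h)=k\Cor_{L/K}[B_L]$.
\end{lem}

\begin{proof}
This is a computation with Tits algebras \cite[\S27]{KMRT}. Put $U=\bigotimes_i\mathrm{Sym}^kV_i$. Suppose that $R$ is a central simple $K$-algebra and that a $K$-homomorphism $H_L\to\GL_1(R)$ contains $U$ exactly once over $\overline K$. The equivariant projector $e$ onto $U$ is Galois invariant, so it lies in $R$, and $eRe$ is Brauer equivalent to $R$. For two such algebras $R$ and $R'$, there is a unique algebra isomorphism $eRe\to e'R'e'$ over $\overline K$ compatible with the maps from $H_L$. By uniqueness it is defined over $K$, so $[R]=[R']$.

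Apply this to the discriminant algebra, which carries $\bigwedge^{k\ell}V$, and to $(\Cor_{L/K}B_L)^{\otimes k}$, which carries $(\bigotimes_iV_i)^{\otimes k}$. In both representations every coordinate of every weight is at most $k$, and the weight $(k,\dots,k)$ has multiplicity one. So both contain $U$ exactly once.
\end{proof}

\begin{lem}\label{lem:block}
Let $W$ be the simple module over $B_{LE}\otimes_ED^{\mathrm{op}}$. Its rank over $D$ is $2j\ell/d$. Given integers $0\le a_v\le j(\ell-t_v)$, there is an $H_L$-invariant nondegenerate hermitian form $h_W$ on $W$ with the following properties.
\begin{enumerate}
\item Its negative index at each real place $v$ is $jt_v+2a_v$.
\item $\Delta(h_W)=j\Cor_{L/K}[B_L]$.
\item If $h_W$ is an orthogonal summand of $h$, then the resulting homomorphism $H_L\to\SU(h)$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $B_{LE}\otimes_ED^{\mathrm{op}}$ is central simple over $LE$ of degree $2d$ and index $j$. So $\dim_{LE}W=2dj$, which gives the rank.

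Give $B_{LE}=B_L\otimes_KE$ the product of the canonical involution and complex conjugation. This involution extends to $\End_D(W)$ by \cite[Thm.\ 4.14]{KMRT}, because $B_{LE}$ is a simple subalgebra and $\End_D(W)$ has an involution with the same restriction to $E$. The extension is adjoint to a hermitian form $h_0$. The hermitian forms that induce the given involution on $B_{LE}$ are the forms $h_0(c\,\cdot,\cdot)$, where $c$ is an invertible self-adjoint element of the centralizer of $B_{LE}$. They are all $H_L$-invariant. The standard representation of $\End_D(W)$ restricts to $\bigoplus_iV_i^{\oplus j}$, so they all satisfy 2 by Lemma \ref{lem:disc}.

At a real place $v$, Morita equivalence turns such a form into an orthogonal sum
\[
\bigoplus_{w\mid v}\,(\C^2\otimes\C^j,\ \kappa_w\otimes g_w)
\]
over the places $w$ of $L$ above $v$. Here $\kappa_w$ is a fixed form, of signature $(1,1)$ if $B_L$ splits at $w$ and $(2,0)$ otherwise. If $c$ is allowed to range over the real points of the $\Q$-vector space of self-adjoint elements of the centralizer, then the $g_w$ range independently over all nondegenerate hermitian forms on $\C^j$. Rational points are dense, so we can prescribe the signature of every $g_w$. Take $g_w$ positive definite where $B_L$ splits, and let the negative indices of the remaining $g_w$ above $v$ add up to $a_v$. This gives 1.

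For $v\in T(L)$, the factor $\SL_2(\R)\cong\SU(1,1)$ now acts diagonally on $j$ orthogonal copies of $(\C^2,\kappa_w)$ and trivially on their complement. In the realization of $X_v$ by $p_v\times q_v$ matrices of norm less than one, its Lie algebra is $\fs(Y_v)$ for the disc of matrices $\left(\begin{smallmatrix}zI_j&0\\0&0\end{smallmatrix}\right)$ with $|z|<1$. This gives 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typeA}]
\emph{Sufficiency.} Assume (a) and (b). By Proposition \ref{prop:dictionary} and Lemma \ref{lem:block}, it is enough to choose the $a_v$ so that $h_W$ is an orthogonal summand of $h$. By (a), we have $p_v,q_v\ge jt_v$ for all $v$. If $2j\ell<n$, then
\[
\Big\lfloor\frac{p_v-jt_v}2\Big\rfloor+\Big\lfloor\frac{q_v-jt_v}2\Big\rfloor\ \ge\ \frac n2-jt_v-1\ >\ j(\ell-t_v)-1.
\]
So we can write $j(\ell-t_v)=a_v+b_v$ with $a_v,b_v\ge0$, $jt_v+2b_v\le p_v$ and $jt_v+2a_v\le q_v$. The form $h_W$ then has signature $(jt_v+2b_v,jt_v+2a_v)$. By (H1) there is a form $h'$ with the complementary rank and signatures and with determinant $\det h/\det h_W$, and $h\cong h_W\perp h'$.

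If $2j\ell=n$, compare the invariants of the two sides of (b) at a real place $v$. This gives $j\ell+q_v\equiv j(\ell-t_v)\pmod 2$, that is,
\begin{equation}\label{eq:parity}
q_v\equiv jt_v\pmod2.
\end{equation}
The integer $a_v=(q_v-jt_v)/2$ lies in the allowed range by (a). With this choice, $h_W$ and $h$ have the same rank, signatures and class $\Delta$, so they are isometric.

\medskip\noindent\emph{Infinitely many pairs.} Suppose that $\Gamma$ is not of minimal type, and choose $\ell\ge1$ with $d\mid2\ell$ and $2\ell<n$. Let $P$ be a nonempty finite set of finite places of $K$ that split in $E$, containing all those above which $D$ ramifies. By weak approximation and Krasner's lemma, there is a totally real extension $L/K$ of degree $\ell$ with a single place above each $u\in P$. Fix $v\in\Sigma$, and identify $L$ with a subfield $F\subset\R$ by an embedding extending $v$. Then $L$ is a compositum of $F$ and $K$ with $T(L)=\{v\}$.

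For $u\in P$ and a place $\tilde u$ of $E$ above it, $\ell\inv_{\tilde u}D$ lies in $\frac12\Z/\Z$ and so does not depend on $\tilde u$. Give $B$ this invariant at the place above $u$. Let it ramify also at the nonidentity real places and at a finite set of places inert in $LE/L$, chosen to make the total number of ramified places even. There are infinitely many such $B$. For each of them $[B_{LE}]=[D_{LE}]$, so $j=1$ and both (a) and (b) hold.

\medskip\noindent\emph{Necessity.} Suppose that $\Gamma$ is of minimal type or $X$ is a product of balls. By Proposition \ref{prop:dictionary}, it remains to prove (a) and (b) when there is an admissible $\psi:H_L\to G$.

For $v\in T(L)$, the algebra $\fs(Y_v)\otimes\C$ contains a nonzero element of $\fp^+$. For $\SU(p_v,q_v)$, the elements of $\fp^+$ have square zero on $\C^n$. So one copy of $\SL_2$ acts on $V$ with only trivial and standard constituents. The group $\Gal(\overline K/E)$ preserves the isomorphism class of $V$, and it permutes the copies transitively because $LE$ is a field. The same therefore holds for every copy, and
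\[
V\cong\bigoplus_IV_I^{\oplus k_I},\qquad V_I=\bigotimes_{i\in I}V_i,
\]
where $I$ runs over sets of embeddings $L\to\overline K$. The multiplicity of the standard representation of the $i$th copy is
\[
k=\sum_{I\ni i}2^{|I|-1}k_I,
\]
which does not depend on $i$. For $v\in T(L)$, the weight one space of a split torus of $\SL_2(\R)$ is totally isotropic of dimension $k$. Hence $1\le k\le\min(p_v,q_v)$.

We claim that $k_I=0$ whenever $|I|\ge2$. If $X$ is a product of balls, this holds because $k=1$. Suppose that $\Gamma$ is of minimal type, and let $R\subseteq\mathrm M_r(D)$ be the $E$-span of $\psi(H_L(K))$. Since $H_L(K)$ is Zariski dense,
\[
R\otimes_E\overline K=\prod_{k_I>0}\End(V_I).
\]
So $R$ is semisimple, and its simple factors correspond to the Galois orbits of the sets $I$ that appear. Let $e$ be the identity of a factor for which $I$ is nonempty. Then $\dim eV$ is even and is a positive multiple of $d$, so it equals $n$. Thus $R$ is simple of degree $2^{|I|}$ over its center, and $2^{|I|}$ divides $n$. If $r=2$ and $d$ is odd, this forces $|I|=1$. If $r=1$, then $R$ is a division algebra. The adjoint involutions of the invariant bilinear forms on the $V_I$ send $\psi(x)$ to $\psi(x)^{-1}$, so they define an involution of $R$ that is trivial on its center. Hence $R$ has exponent, and therefore degree, at most two. This proves the claim.

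So $V$ is the sum of $\bigoplus_iV_i^{\oplus k}$ and a trivial representation. Over $\overline K$ there is a unique algebra homomorphism $B_{LE}\otimes_E\overline K\to\End(V)$ that extends $\psi$ on the first summand and is zero on the second. By uniqueness it is defined over $E$. It makes a $D$-submodule of $D^r$ of rank $2k\ell/d$ into a module over $B_{LE}\otimes_ED^{\mathrm{op}}$. This module is a sum of copies of $W$, so $j\mid k$. Now (a) follows, and $2j\ell\le2k\ell\le n$. If $2j\ell=n$, then $k=j$ and there is no trivial summand, so Lemma \ref{lem:disc} gives (b).
\end{proof}

\begin{rem}
For $n=2$ the conditions say that $L=K$ and $G\cong\SL_1(B_K)$. This is \cite[Thm.\ 3.1]{CS} and the case of curves in \cite{LS}. For $X=\HH_\C^2$ they say that $d=1$, that $F=L=K$, and that $E$ splits $B$. This is \cite[Thm.\ 4.1]{CS}. On balls of higher dimension, curves with trace field larger than $K$ also appear.
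\end{rem}

\section{Lattices of minimal type}\label{sec:minimal}

We keep the notation of \S\ref{sec:typeA} and put
\[
T=\{v:\ p_v\text{ and }q_v\text{ are both odd}\}\subseteq\Sigma.
\]
Let $F_T\subset\R$ be the fixed field of the stabilizer of $T$ in $\Aut(\C)$.

For a totally real field $L\supseteq K$, call a rational prime \emph{good} if it is unramified in the Galois closure of $LE$ over $\Q$ and its Frobenius is complex conjugation. That Galois closure is a CM field, so complex conjugation is central in its Galois group. A good prime splits completely in $L$, and every place of $L$ above it is inert in $LE$. There are infinitely many good primes by the Chebotarev density theorem.

\begin{thm}\label{thm:minimal}
Let $\Gamma$ be of minimal type $\mathrm A_{n-1}$, and let $\nu$ be the number of commensurability classes of geodesic curves on $S$.
\begin{enumerate}
\item If $T$ is empty, then $\nu=0$.
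\item If $|T|=1$ and $n>2$, then $\nu=\infty$.
\item If $4\mid n$, or if $|T|=2^a$ with $a\ge1$, then $\nu$ is $0$ or $\infty$.
\item If $0<\nu<\infty$, then every geodesic curve on $S$ has invariant trace field $F_T$, and $\nu$ is a power of two.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $(F,B)$ occurs, and let $L$ be a compositum satisfying (a) and (b). By Lemma \ref{lem:block}, $2j\ell$ is a multiple of $d$, so $2j\ell=n$. Write $n=2m$. We claim that $j$ is odd. If $r=2$, then $j$ divides the odd number $m=d$. If $r=1$, then $[D]$ has order $2m$, so $\Delta(h)_E=m[D]\ne0$. Then $j\Cor_{L/K}[B_L]\ne0$ by (b), and again $j$ is odd. Now \eqref{eq:parity} shows that
\[
T(L)=T.
\]
This proves 1. It also shows that $F\supseteq F_T$, and that $L$, $\ell$ and $j=m/\ell$ depend only on $F$.

Let $\mathcal B_F$ be the group of $\beta\in\Br(F)$ that are trivial at all real places and satisfy
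\[
2\beta=0,\qquad\beta_{LE}=0,\qquad\Cor_{L/K}\beta_L=0.
\]
The algebras $B'$ for which $(F,B')$ occurs are exactly those in the coset $[B]+\mathcal B_F$. Indeed, adding an element of $\mathcal B_F$ does not affect (a) or (b). Conversely, suppose that $(F,B')$ occurs and put $\beta=[B']-[B]$. Then $\beta_{LE}$ is the difference of two classes of index $j$, so $j\beta_{LE}=0$, and $j\Cor_{L/K}\beta_L=0$ by (b). Since $j$ is odd and $2\beta=0$, we get $\beta\in\mathcal B_F$.

We show that $\mathcal B_F$ is infinite in each of three situations.

First, suppose that $F\ne F_T$. Let $K_T\subseteq L$ be the field generated by $F_T$ and $K$. The set $T$ is an orbit of both $\Aut(\C/F)$ and $\Aut(\C/F_T)$, so $[L:F]=|T|=[K_T:F_T]$ and $L\cong F\otimes_{F_T}K_T$. Take a place of $F_T$ above a good prime, and let $\beta$ be the quaternion class ramified at exactly two places of $F$, both above it. Then $\beta_{LE}=0$ and
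\[
\Cor_{L/K_T}\beta_L=(\Cor_{F/F_T}\beta)_{K_T}=0.
\]
So each good prime contributes a new element of $\mathcal B_F$.

Second, suppose that $4\mid n$. Then $\ell$ is even, since $j$ is odd. Let $\gamma\in\Br(\Q)$ be the quaternion class ramified at two good primes. Then $\gamma_{LE}=0$ and $\Cor_{L/K}\gamma_L=\ell\gamma_K=0$, so $\gamma_F\in\mathcal B_F$. Good primes split completely in $F$, so distinct $\gamma$ give distinct $\gamma_F$.

Third, suppose that $[L:F]=|T|=2^a>1$. The Galois group of the normal closure of $L/F$ acts transitively on the $2^a$ embeddings of $L$ over $F$, and hence so does a Sylow $2$-subgroup. That subgroup therefore has an element without fixed points, and all cycles of this element have even length. By the Chebotarev density theorem, infinitely many finite places of $F$ have only even local degrees in $L$. A quaternion class ramified at exactly two of them is split by $L$, so it lies in $\mathcal B_F$. For Galois extensions this argument appears in \cite{CS,LS}.

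The second and third cases prove 3. If $0<\nu<\infty$, the first case shows that only the field $F_T$ occurs. Then $\nu=|\mathcal B_{F_T}|$ is the order of a finite vector space over $\Z/2$. This proves 4.

Finally, suppose that $T=\{v\}$ and $n=2m>2$, so that $F_T=v(K)$. To prove 2, it suffices by the first case to find one pair with $F\ne F_T$ that occurs. Let $P$ be a nonempty finite set of finite places of $K$ that split in $E$, containing all those above which $D$ ramifies. Let $P'$ be the set of finite places that do not split in $E$ and at which $\Delta(h)$ ramifies. Since $\Delta(h)_E=m[D]$, the class $\Delta(h)$ is unramified at all other finite places. By weak approximation and Krasner's lemma, there is a totally real $L/K$ of degree $m$ that has one place above each $u\in P$ and is completely split at each $u\in P'$. Identify $L$ with a field $F\subset\R$ by an embedding extending $v$. Then $T(L)=\{v\}$ and $F\ne F_T$.

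Prescribe the local invariants of $B$ as follows. At one place above each $u\in P\cup P'$ take $\inv_u\Delta(h)$. At the nonidentity real places take $\frac12$, and elsewhere take $0$. Above every place of $K$ these add up to the invariant of $\Delta(h)$; at the real places this follows from (H2) and $T=\{v\}$. So their total sum is zero, $B$ exists, and $\Cor_{L/K}[B]=\Delta(h)$. Above $P$, the algebras $D_{LE}$ and $B_{LE}$ have the same invariants because $\Delta(h)_E=m[D]$. At all other places both are split. Hence $j=1$, and $(F,B)$ occurs by Theorem \ref{thm:typeA}.
\end{proof}

It remains to show that finiteness does happen outside type $\mathrm A_1$.

\begin{thm}\label{thm:example}
For every odd $m\ge3$, there is a Shimura variety covered by $(\HH_\C^{2m-1})^m$ that has exactly one commensurability class of geodesic curves.
\end{thm}

\begin{proof}
Let $K$ be a totally real field of degree $m+1$ whose normal closure has Galois group $S_{m+1}$. Fix a real place $v_0$ and put $F=v_0(K)$. Then $F\otimes_\Q K\cong K\times L$, where $[L:K]=m$ and $T(L)$ consists of the $m$ real places other than $v_0$. Let $E/K$ be a totally imaginary quadratic extension. The normal closure of $L/K$ is totally real with group $S_m$, so by the Chebotarev density theorem some finite place $u$ of $K$ is inert in $L$ and split in $E$.

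Let $D$ be the division algebra over $E$ with invariants $\pm1/m$ at the two places above $u$ and $0$ elsewhere. It has degree $m$, admits an involution of the second kind, and is split by $LE$. Let $B$ be the quaternion algebra over $F$ ramified at the $m$ nonidentity real places and at one place above a good prime. It is also split by $LE$, so $j=1$.

Apply Lemma \ref{lem:block} with all $a_v=0$, and put $h=h_W$. This form has rank two over $D$. It is definite at $v_0$ and has signature $(2m-1,1)$ at the other real places. So $\SU(h)$ defines a Shimura variety $S$ of minimal type covered by $(\HH_\C^{2m-1})^m$, on which $(F,B)$ occurs. Here $T=T(L)$ and $F_T=F$.

Suppose that $(F',B')$ occurs on $S$, with compositum $L'$. Condition (a) forces its index $j$ to be $1$. By the proof of Theorem \ref{thm:minimal}, we have $[L':K]=m$, $[L':F']=|T|=m$ and $F'\supseteq F$. Thus $[F':\Q]=m+1$ and $F'=F$.

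It remains to show that $\mathcal B_F=0$. Let $\beta\in\mathcal B_F$ and $\gamma=\Cor_{F/\Q}\beta$, and identify $F$ with $K$ by $v_0$. The decomposition $F\otimes_\Q K\cong K\times L$ gives
\[
\gamma_K=\beta+\Cor_{L/K}\beta_L=\beta.
\]
Taking corestrictions to $\Q$ gives $(m+1)\gamma=\gamma$. As $m+1$ is even and $2\gamma=0$, we get $\gamma=0$ and hence $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:irreducible}]
Part 1 of the theorem follows from Theorems \ref{thm:notA} and \ref{thm:typeA}. Suppose now that the number of classes is finite and nonzero, so that $\Gamma$ is of minimal type. If $n=2$ and $|T|=1$, then $\Sigma=T$ and $S$ is a curve, which is excluded. Theorem \ref{thm:minimal} therefore gives $n\equiv2\pmod4$ and $|\Sigma|\ge|T|\ge3$. This is part 2, and the same theorem gives part 3.

For $n\ge6$, the examples with one class are those of Theorem \ref{thm:example}. For $n=2$, take a Hilbert modular threefold, as in \cite{LS}. There $L=K$ is cubic and $F=\Q$, and $\mathrm M_2(\Q)$ is the only rational quaternion algebra split by $K$.

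For the corollary, we may assume by part 1 that $\Gamma$ is of minimal type in $\SU(p,q)$ with $p+q\ge3$. Then $T$ is empty if $pq$ is even and has one element if $pq$ is odd. The first two parts of Theorem \ref{thm:minimal} finish the proof.
\end{proof}

\end{document}
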